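\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\O{\Omega}
\def\S{\Sigma}
\def\G{\Gamma}
\def\n{\nabla}
\def\p{\partial}
\def\<{\langle}
\def\>{\rangle}
\def\rr{\mathbb{R}}
\def\SS{\mathbb{S}}
\def\BB{\mathbb{B}}
\def\ee{\mathbf{e}}
\def\dv{\operatorname{div}}

\begin{document}

\title[Heintze-Karcher type inequalities]{Heintze-Karcher type inequalities for capillary hypersurfaces with arbitrary contact angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp Heintze-Karcher type inequality for capillary hypersurfaces in the unit ball, for every contact angle $\theta\in(0,\pi)$ and with no restriction on their position. It is the inequality conjectured by Jia, Xia and Zhang with the weight replaced by its positive part, and we show that the conjecture itself is false for every $\theta\ne\frac\pi2$. We also strengthen their inequalities in a half space and a half ball, in a form that allows any contact angle function. For obtuse angles, their original inequalities hold if the wetted region has convex projection, and fail in general.
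\end{abstract}

\maketitle

\section{Introduction}

By Alexandrov's theorem, round spheres are the only closed embedded hypersurfaces of constant mean curvature in $\rr^{n+1}$. Building on Reilly \cite{Reilly} and Heintze-Karcher \cite{HK}, Ros \cite{Ros} derived this from the equality case of
\[
\int_{\p\O}\frac1H\,dA\ge\frac{n+1}{n}|\O|,
\]
which holds for bounded smooth domains with $H>0$. For capillary hypersurfaces, uniqueness was obtained through reflection by Wente \cite{Wente} in a half space and by Ros-Souam \cite{RS} in a ball. This paper concerns the corresponding inequalities.

Throughout, $n\ge2$ and $B$ is the open half space $\rr^{n+1}_+=\{x_{n+1}>0\}$ or the open unit ball $\BB^{n+1}$. We treat both at once by setting
\[
(k,V,\ee)=(0,\,1,\,-E_{n+1})\ \text{ in }\rr^{n+1}_+,\qquad (k,V,\ee)=(1,\,x_{n+1},\,E_{n+1})\ \text{ in }\BB^{n+1}.
\]
A hypersurface $\S\subset\bar B$ is always smooth, compact, connected and embedded, and meets $\p B$ transversally along its nonempty boundary $\G=\S\cap\p B$. It encloses a bounded domain $\O\subset B$ with wetted region $T=\p\O\cap\p B$. We write $\nu$ for its outward unit normal and $\vartheta:\G\to(0,\pi)$ for its contact angle. It is \emph{mean convex} if $H>0$, and \emph{$\theta$-capillary} if $\vartheta\equiv\theta$. By the \emph{half ball} case we mean $\O\subset\BB^{n+1}\cap\{x_{n+1}>0\}$. Put
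\[
A=\int_TV\,dA,\qquad L=\int_\G V\,ds,\qquad M=L\sin\theta-nkA\cos\theta .
\]

Jia, Xia and Zhang \cite[Theorems 1.1 and 1.2]{JXZ} proved that a mean convex $\theta$-capillary hypersurface in a half space or a half ball, with $\theta\le\frac\pi2$, satisfies
\begin{equation}\label{JXZ}
\int_\S\frac VH\,dA\ge\frac{n+1}{n}\int_\O V\,dx+\cos\theta\,\frac{A^2}{M}.
\end{equation}
The free boundary case in a half ball is due to Wang-Xia \cite{WX19}, and Guimar\~aes \cite{Gui} has extended \eqref{JXZ} to substatic manifolds for acute angles. Two questions were raised in \cite{JXZ}. One is whether \eqref{JXZ} remains true for $\theta>\frac\pi2$. The other is the conjecture that
\begin{equation}\label{conj}
\int_\S\frac{V+\cos\theta\<\nu,\ee\>}{H}\,dA\ge\frac{n+1}{n}\int_\O V\,dx .
\end{equation}
In a half space, \eqref{conj} was proved for all $\theta$ by Jia-Wang-Xia-Zhang \cite{JWXZ}; see Delgadino-Weser \cite{DW} for a different inequality there and Hu-Wei-Xia-Zhou \cite{HWXZ} for hyperbolic space. In the ball, Wang-Xia \cite{WX24} proved \eqref{conj} for $\vartheta\le\theta$ under the additional assumption
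\begin{equation}\label{slab}
\S\subset\{x_{n+1}>|\cos\theta|\},
\end{equation}
which is needed to define their Finsler metric.

Our first theorem needs neither \eqref{slab} nor the half ball condition. For a skew-symmetric $(n+1)\times(n+1)$ matrix $J$ let
\begin{equation}\label{W}
W_J=V+\<\cos\theta\,\ee+Jx,\nu\>,
\end{equation}
so that $W_0$ is the weight in \eqref{conj}. Write $t_+=\max\{t,0\}$.

\begin{theorem}[Heintze-Karcher type inequality in a ball]\label{T1}
Let $\theta\in(0,\pi)$ and let $\S\subset\bar\BB^{n+1}$ be mean convex with $\vartheta\le\theta$. Then
\[
\int_\S\frac{\big(x_{n+1}+\cos\theta\<\nu,E_{n+1}\>\big)_+}{H}\,dA\ge\frac{n+1}{n}\int_\O x_{n+1}\,dx .
\]
More generally, for every skew-symmetric $J$,
\begin{equation}\label{main}
\int_\S\frac{(W_J)_+}{H}\,dA\ge\frac{n+1}{n}\int_\O x_{n+1}\,dx .
\end{equation}
Suppose the right-hand side is positive. Then equality holds in \eqref{main} if and only if $\S$ is a $\theta$-capillary spherical cap and $W_J\ge0$ on $\S$. Every $\theta$-capillary spherical cap with positive right-hand side admits such a $J$.
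\end{theorem}

Thus \eqref{conj} holds whenever its weight is nonnegative, and in particular under \eqref{slab}. The positive part cannot be omitted.

\begin{theorem}[Failure of the conjecture]\label{T2}
Let $\theta\in(0,\pi)\setminus\{\frac\pi2\}$ and $0\le c<|\cos\theta|$. There is a strictly convex $\theta$-capillary hypersurface $\S\subset\bar\BB^{n+1}$ with $\bar\O\subset\{x_{n+1}>c\}$ for which \eqref{conj} is false.
\end{theorem}

We next improve \eqref{JXZ} itself. Let $\psi$ solve
\begin{equation}\label{psi}
\Delta\psi+nk\psi=1\ \text{ in }T,\qquad \psi=0\ \text{ on }\G,
\end{equation}
and set $Q=\int_\G V\cot\vartheta\,|\n\psi|^2\,ds$.

\begin{theorem}[Heintze-Karcher type inequality for arbitrary contact angle]\label{T3}
Let $\S$ be mean convex in a half space or a half ball, with any contact angle function $\vartheta:\G\to(0,\pi)$. Then $nkQ<A$ and
\begin{equation}\label{any}
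\int_\S\frac VH\,dA\ge\frac{n+1}{n}\int_\O V\,dx+\frac{AQ}{A-nkQ},
\end{equation}
with equality if and only if $\S$ is a spherical cap. If $\vartheta\equiv\theta\le\frac\pi2$, the last term is at least $\cos\theta\,A^2/M$. It is strictly larger if $\theta<\frac\pi2$ and $|\n\psi|$ is not constant on $\G\cap\{V>0\}$.
\end{theorem}

In a half space the last term of \eqref{any} is simply $\int_\G\cot\vartheta\,|\n\psi|^2ds$. For acute $\theta$, by Serrin's theorem \cite{Serrin}, it strictly improves \eqref{JXZ} whenever $T$ is connected and not a ball.

For obtuse angles we have the following answer to the first question. Let $\Pi$ be the orthogonal projection onto $\rr^n=\{x_{n+1}=0\}$.

\begin{theorem}[Obtuse contact angle]\label{T4}
Let $\theta\in(\frac\pi2,\pi)$. The following hold both in a half space and in a half ball.
\begin{enumerate}
\item[(i)] If $\S$ is mean convex and $\theta$-capillary and $\Pi(T)$ is convex, then \eqref{JXZ} holds, with equality if and only if $\S$ is a spherical cap.
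\item[(ii)] There is a mean convex $\theta$-capillary hypersurface for which \eqref{JXZ} is false.
\end{enumerate}
\end{theorem}

Theorem \ref{T1} gives an Alexandrov type theorem in the whole ball. Denote by $H_j$ the normalized $j$-th mean curvature.

\begin{corollary}\label{C1}
Let $\theta\in(0,\pi)$, $1\le j\le n$, and let $\S\subset\bar\BB^{n+1}$ be $\theta$-capillary with $H_1,\dots,H_j>0$ and $H_j$ constant. Then $\S$ is a spherical cap if and only if, for some unit vector $a$, the function $\<x+\cos\theta\,\nu,a\>$ is nonnegative and not identically zero on $\S$.
\end{corollary}

We do not obtain an integral proof of the uniqueness theorem of \cite{RS} for all obtuse-angle hypersurfaces in a half ball. For these our arguments need the sign condition above or the convexity of $\Pi(T)$.

We now describe the proofs. Regard a sphere with center $y$ and radius $r$ as a point $(y,r)$ of Minkowski space. The spheres meeting $\SS^n$ at angle $\theta$ lie on the de Sitter quadric $|y|^2-(r+\cos\theta)^2=\sin^2\theta$. We apply the divergence theorem to a Killing field tangent to this quadric. The result is an exact formula $\int_\O V=\int_\S W_Jm$, in which $0<m\le\frac{n}{(n+1)H}$ and $m$ does not depend on $J$. The field need not be timelike, which is why \eqref{slab} disappears.

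The estimate for $m$ is that of Heintze-Karcher and Montiel-Ros \cite{MR}, and touching by capillary spheres comes from \cite{JWXZ}. Killing fields appear as weights in the spacetime inequality of Wang-Wang-Zhang \cite{WWZ}. Chai \cite{Chai} used a boost for free boundary surfaces on the de Sitter quadric, assuming that they flow into a half ball of a time slice.

For Theorem \ref{T3} we use the weighted Reilly formula of Qiu-Xia \cite{QX} and Li-Xia \cite{LX}, as in \cite{JXZ}. We replace the mixed problem of \cite{JXZ} by a Dirichlet problem, which is regular enough for every angle less than $\pi$. Dirichlet data on both faces were used in \cite{Gui} for congruence theorems.

\section{Preliminaries}

Let $\bar N$ be the outward unit normal of $\p B$, extended to $\rr^{n+1}$ as $-E_{n+1}$ if $k=0$ and as $x$ if $k=1$. Let $\mu$ and $\bar\nu$ be the outward conormals of $\G$ in $\S$ and in $T$. Along $\G$,
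\begin{equation}\label{munu}
\mu=\sin\vartheta\,\bar N+\cos\vartheta\,\bar\nu,\qquad \nu=-\cos\vartheta\,\bar N+\sin\vartheta\,\bar\nu .
\end{equation}
Barred operators are Euclidean, and unbarred ones are intrinsic to $\S$ or $T$. The principal curvatures of $\S$ are $\kappa_i$, and $H=\sum\kappa_i$. On $T$ we have $\<\bar N,\ee\>=V$, $V_{\bar N}=kV$ and $\Delta V=-nkV$. If $\S$ is $\theta$-capillary, the divergence theorem for $\ee$ on $\O$, $\S$ and $T$ gives
\begin{equation}\label{bal}
\int_\S\<\nu,\ee\>\,dA=-A,\qquad -\int_\S H\<\nu,\ee\>\,dA=\int_\G\<\mu,\ee\>\,ds=M .
\end{equation}

For $y\in\rr^{n+1}$ and $r\ge0$ define
\[
q(y,r)=\begin{cases}-y_{n+1}-r\cos\theta,&k=0,\\ \frac12\big(|y|^2-\rho(r)^2\big),&k=1,\end{cases}
\qquad \rho(r)^2=1+2r\cos\theta+r^2 .
\]
Then $B=\{q(\cdot,0)<0\}$, and for every point $x$ and unit vector $e$,
\begin{equation}\label{q}
q(x-re,r)=q(x,0)-r\big(\<e,\bar N(x)\>+\cos\theta\big).
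\end{equation}
Hence, for $r>0$, the sphere $\p B_r(y)$ cuts out a $\theta$-capillary cap exactly when $q(y,r)=0$. Also, $q(y,r)<0$ implies that $B_r(y)$ meets $B$.

We need the Minkowski type formulas of Wang-Xia \cite[Proposition 3.2]{WX19} and Weng-Xia \cite[Proposition 2.8]{WeX}. Let $X=x_{n+1}x-\frac12(|x|^2+1)E_{n+1}$.

\begin{lemma}\label{mink}
If $\S\subset\bar\BB^{n+1}$ is $\theta$-capillary, then $\int_\S\<X,\nu\>=(n+1)\int_\O x_{n+1}$, and
\[
\int_\S H_{j-1}W_0\,dA=\int_\S H_j\<X,\nu\>\,dA,\qquad 1\le j\le n .
\]
\end{lemma}

\begin{proof}
The field $X$ is tangent to $\SS^n$ and has divergence $(n+1)x_{n+1}$, which gives the first identity. The case $j=1$ is \cite[Proposition 3.2]{WX19}. For small $t$, the hypersurface $x+t\nu$ is capillary in the ball of radius $\rho(-t)$. With $P(t)=\prod(1+t\kappa_i)$, the rescaled case $j=1$ for it reads $n\int_\S W_0P=\int_\S(\<X,\nu\>+tW_0)P'$. Compare the coefficients of $t^{j-1}$.
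\end{proof}

\section{A flux identity}\label{S3}

In this section $\S$ is mean convex and $\vartheta\le\theta$. When $k=0$ we take $J=0$. Set
\[
F=\overline{B\setminus\O},\qquad d=\operatorname{dist}(\cdot,F),\qquad G=\{y\in\rr^{n+1}: d(y)>0,\ q(y,d(y))<0\}.
\]
Points of $G$ need not lie in $B$.

\begin{lemma}\label{touch}
Let $y\in G$, $r=d(y)$, and let $x\in F$ be a nearest point to $y$. Then $x\in\S\setminus\G$, $y=x-r\nu(x)$, and $r\kappa_i(x)\le1$ for all $i$. Moreover, the sets $G$ and
\[
D=\{(y,r):0<r<d(y),\ q(y,r)<0\}
\]
are bounded.
\end{lemma}

\begin{proof}
Let $e=(x-y)/r$. By minimality, $\<e,v\>\ge0$ for every $v$ in the tangent cone of $F$ at $x$. Suppose $x\in\p B$. Then \eqref{q} and $q(y,r)<0$ give
\begin{equation}\label{ang}
\<e,-\bar N\><\cos\theta .
\end{equation}
If $x\notin\G$, the cone is $\{\<v,\bar N\>\le0\}$, so $e=-\bar N$, contrary to \eqref{ang}. If $x\in\G$, the cone is $\{\<v,\bar N\>\le0\le\<v,\nu\>\}$, so $e$ is a nonnegative combination of $\nu$ and $-\bar N$. These two vectors make the angle $\vartheta(x)$. Hence $\<e,-\bar N\>\ge\cos\vartheta(x)\ge\cos\theta$, again contrary to \eqref{ang}.

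So $x\in B$. Then $x\in\S\setminus\G$ and $B_r(y)$ touches $\S$ at $x$ from inside $\O$, which proves the first assertion. In particular $r\le n/H(x)$, so $G$ is bounded.

Now let $r>\max\{1,n/\min H\}$. By what we just proved, $d-r$ has no zero on the connected set $\{q(\cdot,r)<0\}$. It is negative somewhere on this set: at the origin if $k=1$, and at a high point of $F$ if $k=0$. So it is negative throughout, and $r$ is bounded on $D$. Finally, if $(y,r)\in D$, then $B_r(y)$ meets $B$ and misses $F$, so it meets $\O$. Thus $D$ is bounded.
\end{proof}

For $x\in\S\setminus\G$ define
\[
\mathcal R(x)=\{r>0:\ d(x-r\nu)=r,\ q(x-r\nu,r)<0\},\qquad
m(x)=\int_{\mathcal R(x)}\prod_{i=1}^n(1-r\kappa_i)\,dr .
\]
All small $r>0$ belong to $\mathcal R(x)$. By Lemma \ref{touch} the factors $1-r\kappa_i$ are nonnegative on $\mathcal R(x)$, so the AM-GM inequality yields
\begin{equation}\label{m}
0<m\le\int_0^{n/H}\Big(1-\frac{rH}{n}\Big)^ndr=\frac{n}{(n+1)H}.
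\end{equation}
Equality holds at $x$ if and only if $x$ is umbilical and $\mathcal R(x)$ has full measure in $(0,n/H)$. On a $\theta$-capillary cap of radius $R$, the affine function $r\mapsto q(x-r\nu,r)$ is negative at $0$ and vanishes at $R$. Hence $\mathcal R(x)=(0,R)$ and $m\equiv R/(n+1)$ there.

The map $(x,r)\mapsto x-r\nu(x)$ sends the Borel set $\{r\in\mathcal R(x)\}$ onto $G$, with Jacobian $\prod(1-r\kappa_i)$. At almost every $y\in G$ the function $d$ is differentiable. There the nearest point $\xi(y)$ is unique and $\bar\n d(y)=-\nu(\xi(y))$. By the area formula,
\begin{equation}\label{area}
\int_G\varphi(\xi(y))\,dy=\int_\S\varphi\,m\,dA\qquad\text{for all }\varphi\in C(\S).
\end{equation}

\begin{proposition}\label{flux}
It holds that
\begin{equation}\label{fluxeq}
\int_\O V\,dx=\int_\S W_J\,m\,dA .
\end{equation}
\end{proposition}

\begin{proof}
Let $Z(y,r)=(kr+\cos\theta)\ee+Jy$. For both values of $k$,
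\[
\dv_yZ=0,\qquad \<Z,\bar\n_yq\>+V(y)\,\p_rq=0 .
\]
Let $\chi:\rr\to[0,1]$ be smooth and vanish on $[0,\infty)$. It follows that
\[
\dv_y\big(\chi(q)Z\big)=-\p_r\big(\chi(q)V\big).
\]
The vector field $y\mapsto\int_0^{d(y)}\chi(q(y,r))Z(y,r)\,dr$ is locally Lipschitz, and has compact support because $D$ is bounded. Almost everywhere its divergence equals
\[
\chi\big(q(y,d(y))\big)\big(\<Z(y,d(y)),\bar\n d\>-V\big)+\chi\big(q(y,0)\big)V .
\]
This function has integral zero, and it vanishes almost everywhere on $\{d=0\}$. Let $\chi$ increase to the indicator function of $(-\infty,0)$. Since $\{d>0\}\cap B=\O$, dominated convergence gives
\[
\int_\O V\,dy=\int_G\big(V(y)-\<Z(y,d(y)),\bar\n d\>\big)\,dy .
\]
At $y=x-r\nu$, with $x=\xi(y)$ and $r=d(y)$, the last integrand is
\[
V(x)-kr\<\nu,\ee\>+\<(kr+\cos\theta)\ee+Jx-rJ\nu,\nu\>=W_J(x).
\]
Now apply \eqref{area}.
\end{proof}

For a $\theta$-capillary cap of radius $R$, \eqref{fluxeq} is equality in \eqref{conj}. If the cap lies in a half space or a half ball, then by \eqref{bal}
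\begin{equation}\label{cap}
M=\frac{nA}{R},\qquad \int_\S\frac VH\,dA-\frac{n+1}{n}\int_\O V\,dx=\frac Rn A\cos\theta=\cos\theta\,\frac{A^2}{M}.
\end{equation}

\section{The case of the ball}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
By \eqref{fluxeq} and \eqref{m},
\[
\int_\O x_{n+1}\,dx=\int_\S W_Jm\,dA\le\int_\S(W_J)_+m\,dA\le\frac{n}{n+1}\int_\S\frac{(W_J)_+}{H}\,dA ,
\]
which is \eqref{main}.

Assume that $\int_\O x_{n+1}>0$ and that equality holds. Then $W_J\ge0$, and equality holds in \eqref{m} almost everywhere on the nonempty open set $\{W_J>0\}\setminus\G$. Let $U$ be a component of this set. It is umbilical, so it lies on a sphere $\p B_R(y_0)$, and $\nu=(x-y_0)/R$ on $U$. There $W_J$ agrees with the affine function
\begin{equation}\label{Wcap}
\ell(x)=\<y_0,E_{n+1}\>+\Big\<(R+\cos\theta)E_{n+1}+Jy_0,\frac{x-y_0}{R}\Big\>.
\end{equation}
At a boundary point of $U$ in $\S\setminus\G$ we have $W_J=0$ and $\n W_J=0$, because $W_J\ge0$. Such a point is a critical point of $\ell|_{\p B_R(y_0)}$ with value $0$. As $\ell>0$ on $U$, it must be the unique minimum point of $\ell$ on the sphere. Since $n\ge2$, one point cannot disconnect $\S\setminus\G$. So $U$ is dense, and $\S$ is a spherical cap.

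At a point of equality in \eqref{m}, letting $r\to R$ in $\mathcal R(x)$ gives $q(y_0,R)\le0$. On the other hand, \eqref{q} at a point of $\G$ gives $q(y_0,R)=R(\cos\vartheta-\cos\theta)\ge0$. Hence $\vartheta=\theta$.

Conversely, on a $\theta$-capillary cap $m=\frac{n}{(n+1)H}$, so equality holds when $W_J\ge0$. It remains to find such a $J$. We have $|y_0|=\rho(R)>|R+\cos\theta|$, and $Jy_0$ can be any vector orthogonal to $y_0$. Choose $J$ so that $(R+\cos\theta)E_{n+1}+Jy_0$ is parallel to $y_0$. Then \eqref{Wcap} becomes
\[
W_J=\<y_0,E_{n+1}\>\Big(1+\frac{(R+\cos\theta)\<y_0,\nu\>}{|y_0|^2}\Big).
\]
The second factor is positive. By \eqref{fluxeq}, the first has the sign of $\int_\O x_{n+1}$. Thus $W_J>0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Take $p\in\SS^n$ with $c<p_{n+1}<|\cos\theta|$, and a unit vector $e\perp p$ with $e_{n+1}\cos\theta=-|\cos\theta|(1-p_{n+1}^2)^{1/2}$. Put $\nu_0=-\cos\theta\,p+\sin\theta\,e$. For small $R$, the closed ball of radius $R$ centered at $p-R\nu_0$ lies in $\{x_{n+1}>c\}$. Its boundary cuts out a $\theta$-capillary cap $\S_0$ through $p$, enclosing a domain $\O_0$, and
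\[
W_0(p)=\sin\theta\,\big(p_{n+1}\sin\theta-|\cos\theta|(1-p_{n+1}^2)^{1/2}\big)<0 .
\]
Choose a coordinate patch $(U;z^1,\dots,z^n)$ in $\S_0\setminus\G$ on which $W_0<0$. Choose $0\not\equiv\chi\in C_c^\infty(U)$ so small that $b=\chi|\n z^1|^2$ satisfies $|b|<1/R$. Let $\S_j$ be the normal graph of $j^{-2}\chi\cos(jz^1)$ over $\S_0$.

For large $j$ it is embedded and $\theta$-capillary, and $\S_j\to\S_0$ in $C^1$. If $g$ is the metric of $\S_0$, the second fundamental form of $\S_j$ is
\[
R^{-1}g+\chi\cos(jz^1)\,dz^1\otimes dz^1+O(1/j).
\]
So $\S_j$ is strictly convex, with mean curvature $n/R+b\cos(jz^1)+O(1/j)$. For $\alpha>|b|$, the mean of $(\alpha+b\cos t)^{-1}$ over a period is $(\alpha^2-b^2)^{-1/2}$. Therefore
\[
\lim_{j\to\infty}\int_{\S_j}\frac{W_0}{H}\,dA=\int_{\S_0}\frac{W_0\,dA}{\sqrt{n^2/R^2-b^2}}<\frac Rn\int_{\S_0}W_0\,dA=\frac{n+1}{n}\int_{\O_0}x_{n+1}\,dx .
\]
The integrals of $x_{n+1}$ over the enclosed domains converge to $\int_{\O_0}x_{n+1}$. Hence \eqref{conj} fails for large $j$.
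\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{C1}]
On a cap with center $y_0$ and radius $R$, take $a=y_0/|y_0|$. Then $\<x+\cos\theta\,\nu,a\>=|y_0|+(R+\cos\theta)\<\nu,a\>>0$.

For the converse, rotate so that $a=E_{n+1}$. Then $W_0\ge0$, and $\int_\O x_{n+1}>0$ by \eqref{fluxeq}. Write $H_j=c^j$ with $c>0$. Maclaurin's inequalities give $H_{j-1}\ge c^{j-1}$ and $H\ge nc$. By Lemma \ref{mink},
\[
(n+1)c^j\int_\O x_{n+1}\,dx=\int_\S H_{j-1}W_0\,dA\ge c^{j-1}\int_\S W_0\,dA\ge nc^j\int_\S\frac{W_0}{H}\,dA .
\]
So equality holds in \eqref{main} with $J=0$, and $\S$ is a cap.
\end{proof}

\section{The case of arbitrary contact angle}

Here $\S$ is mean convex in a half space or a half ball, so $V>0$ in $\O$. We write
\[
\mathcal D=\int_\S\frac VH\,dA-\frac{n+1}{n}\int_\O V\,dx .
\]

Problem \eqref{psi} has a unique smooth solution. This is clear for $k=0$. For $k=1$, the region $T$ is not the whole hemisphere: otherwise $\O$ would contain the part of $B$ above the highest point of $\S$, and $H\le0$ at that point. So the first Dirichlet eigenvalue of $T$ exceeds that of the hemisphere, which is $n$.

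For $\beta\in\rr$ put $\phi=n\beta\psi$, and let $f$ solve
\begin{equation}\label{Dir}
\bar\Delta f=n+1\ \text{ in }\O,\qquad f=0\ \text{ on }\S,\qquad f=\phi\ \text{ on }T .
\end{equation}
By Lemma \ref{reg}, $f\in C^\infty(\bar\O\setminus\G)\cap C^1(\bar\O)$ and $|\bar\n^2f|\le Cd_\G^{\lambda-2}$ for some $\lambda\in(1,2)$. Here $d_\G$ is the distance to $\G$.

\begin{proposition}
With $u=f_{\bar N}-kf$ on $T$ and $I$ the identity matrix, it holds that
\begin{equation}\label{id}
\begin{split}
n^2\mathcal D={}&\int_\O V|\bar\n^2f-I|^2dx+\int_\S VH\Big(f_\nu-\frac nH\Big)^2dA\\
&+n\int_TV\big(2(\beta-1)u+ku^2\big)\,dA+n^2\beta^2Q .
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal S=(\bar\Delta f)I-\bar\n^2f$ and $Y=\mathcal S(V\bar\n f-f\bar\n V)$. Since $\mathcal S$ is symmetric and divergence free and $\bar\n^2V=0$,
\[
\overline{\dv}\,Y=V\big((\bar\Delta f)^2-|\bar\n^2f|^2\big)=V\big(n(n+1)-|\bar\n^2f-I|^2\big).
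\]
On $\S$, where $f=0$, we have $\<Y,\nu\>=VHf_\nu^2$.

On $T$, we have $V\bar\n f-f\bar\n V=Vu\bar N+\Xi$, where $\Xi=V\n\phi-\phi\n V$ and $\dv\Xi=n\beta V$. Moreover $\mathcal S(\bar N,\bar N)=\Delta\phi+nkf_{\bar N}=n\beta+nku$, and $\mathcal S(\bar N,v)=-\<\n u,v\>$ for tangential $v$. Hence
\[
\<Y,\bar N\>=Vu(n\beta+nku)-\<\n u,\Xi\>=nV(2\beta u+ku^2)-\dv(u\,\Xi).
\]
Along $\G$ we have $f=0$ and $\bar\n f=f_\nu\nu$. So \eqref{munu} gives $u=-\cot\vartheta\,\phi_{\bar\nu}$, and $-\int_\G u\<\Xi,\bar\nu\>\,ds=n^2\beta^2Q$.

We apply the divergence theorem on $\O$ and on $T$, after removing $\{d_\G<\varepsilon\}$. The flux of $Y$ through $\O\cap\{d_\G=\varepsilon\}$ is $O(\varepsilon^{\lambda-1})$, the field $u\,\Xi$ is continuous on $T$, and all integrands are integrable. Letting $\varepsilon\to0$, we obtain
\[
\int_\O V\big(n(n+1)-|\bar\n^2f-I|^2\big)=\int_\S VHf_\nu^2+n\int_TV(2\beta u+ku^2)+n^2\beta^2Q .
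\]
Green's formula gives $(n+1)\int_\O V=\int_\S Vf_\nu+\int_TVu$. Subtract $2n$ times this from the previous identity and complete the square on $\S$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
If $k=0$, take $\beta=1$ in \eqref{id} to get $\mathcal D\ge Q$.

If $k=1$, write $2(\beta-1)u+u^2=(u+\beta-1)^2-(\beta-1)^2$. Then \eqref{id} gives
\begin{equation}\label{beta}
\mathcal D\ge\beta^2Q-\frac An(\beta-1)^2\qquad\text{for all }\beta\in\rr .
\end{equation}
Since $A>0$, the right-hand side is bounded above only if $nQ<A$. Its maximum is then $AQ/(A-nQ)$, attained at $\beta=A/(A-nQ)$. This proves \eqref{any}.

If equality holds, then $\bar\n^2f=I$ for the chosen $\beta$. So $\S\subset\{f=0\}$ lies on a sphere. Conversely, let $\S$ be a cap of $\p B_R(y_0)$ and let $f=\frac12(|x-y_0|^2-R^2)$. If $k=0$, this function solves \eqref{Dir} with $\beta=1$. If $k=1$, then $f=\beta-\<x,y_0\>$ on $T$ for a constant $\beta$; so $f$ solves \eqref{Dir} for this $\beta$, and $u=1-\beta$. In both cases all the discarded squares vanish. Thus $\mathcal D=Q$ if $k=0$, and equality holds in \eqref{beta} for one $\beta$ if $k=1$. Hence equality holds in \eqref{any}.

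Finally, let $\vartheta\equiv\theta\le\frac\pi2$. Green's formula on $T$ gives $\int_\G V\psi_{\bar\nu}\,ds=A$. By the Cauchy-Schwarz inequality,
\[
Q\ge\cot\theta\,\frac{A^2}{L},
\]
strictly if $\theta<\frac\pi2$ and $|\n\psi|$ is not constant on $\G\cap\{V>0\}$. The function $t\mapsto At/(A-nkt)$ is strictly increasing on $\{nkt<A\}$, and its value at $t=\cot\theta\,A^2/L$ is $\cos\theta\,A^2/M$.
\end{proof}

\section{The case of obtuse contact angle}

Let $\theta>\frac\pi2$, and let $\S$ be mean convex and $\theta$-capillary in a half space or a half ball. In the latter case $T$ lies in the open hemisphere. Indeed, at a point of $\G$ on the equator we would have $\bar\nu=-E_{n+1}$ and $\<\mu,E_{n+1}\>=-\cos\theta>0$, so $\S$ would enter $\{x_{n+1}<0\}$.

For $r>0$ let
\[
T_r=\{y:\ q(y,r)=0,\ B_r(y)\cap\p B\subset T\}.
\]
This is the compact set of centers of $\theta$-capillary caps of radius $r$ whose wetted regions lie in $T$. The next inequality needs no convexity. In a half space its last term is $\cot\theta\int_Td_\G$, and it is the pyramid inequality of Delgadino-Weser \cite{DW}.

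\begin{proposition}\label{pyr}
It holds that
\[
\frac{n}{n+1}\int_\S\frac VH\,dA\ge\int_\S Vm\,dA\ge\int_\O V\,dx+\cos\theta\int_0^\infty|\Pi(T_r)|\,dr .
\]
\end{proposition}

\begin{proof}
The first inequality is \eqref{m}. By \eqref{fluxeq} with $J=0$ and \eqref{area},
\[
\int_\S Vm\,dA=\int_\O V\,dx+\cos\theta\int_G\<\bar\n d,\ee\>\,dy .
\]
Since $\cos\theta<0$, it suffices to show that $\int_G\<\bar\n d,\ee\>\,dy\le\int_0^\infty|\Pi(T_r)|\,dr$.

Fix $y'\in\rr^n$ and put $w(t)=d(y'+t\ee)$. The set $I_r=\{t:q(y'+t\ee,r)<0\}$ is an open interval, possibly empty, and is bounded above. By the one-dimensional area formula,
\[
\int_{\{t:\ y'+t\ee\in G\}}w'(t)\,dt=\int_0^\infty\sum_{t\in I_r,\ w(t)=r}\operatorname{sgn}w'(t)\,dr .
\]
For almost every $r$ the sum is finite, and $w'$ exists and is nonzero at each of its points. The signs then alternate, so the sum is at most $1$. It equals $1$ only if the last sign is positive, and then $w\ge r$ at the right endpoint of $I_r$. The corresponding point $y$ satisfies $q(y,r)=0$ and $d(y)\ge r$. Hence $y\in T_r$ and $y'\in\Pi(T_r)$. Integrating in $y'$ completes the proof.
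\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4} (i)]
Let $K=\Pi(T)$, a smooth convex body with $|K|=A$, and let $h_K$ be its support function. We claim that for $y\in T_r$ and every unit vector $e\in\rr^n$,
\begin{equation}\label{supp}
\<y,e\>\le(1+kr\cos\theta)h_K(e)-r\sin\theta\,\sqrt{1-kh_K(e)^2}.
\end{equation}
For $k=0$ this holds because $T$ contains the disc of radius $r\sin\theta$ about $\Pi y$.

For $k=1$, the set $B_r(y)\cap\SS^n$ is the geodesic ball about $y/\rho(r)$ of radius $\alpha$, where $\rho\cos\alpha=1+r\cos\theta$ and $\rho\sin\alpha=r\sin\theta$. It lies in $T$, so it misses the open geodesic ball about $e$ of radius $\gamma=\arccos h_K(e)$. The two centers are therefore at distance at least $\alpha+\gamma$. Thus $\<y,e\>\le\rho\cos(\alpha+\gamma)$, which is \eqref{supp}.

Now let $e$ denote the outer unit normal of $\p K$, and $d\sigma$ its area element. We have
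\[
\int_{\p K}h_K(e)\,d\sigma=nA,\qquad \int_{\p K}\sqrt{1-kh_K(e)^2}\,d\sigma=L .
\]
Only the second identity for $k=1$ needs comment. At $\omega\in\G$ we have $\bar\nu=(e-h_K\omega)/(1-h_K^2)^{1/2}$, so $\<\Pi\bar\nu,e\>=(1-h_K^2)^{1/2}$. Since $\Pi|_T$ has Jacobian $V$, this gives $(1-h_K^2)^{1/2}d\sigma=V\,ds$.

Suppose $T_r\neq\emptyset$, and let $K_r$ be the convex hull of $\Pi(T_r)$. Minkowski's first inequality \cite[Theorem 7.2.1]{Sch} and \eqref{supp} give
\[
n|K|^{\frac{n-1}{n}}|K_r|^{\frac1n}\le\int_{\p K}h_{K_r}(e)\,d\sigma\le(1+kr\cos\theta)nA-rL\sin\theta=nA-rM .
\]
Here $M>0$, since $\theta$ is obtuse. Consequently
\[
\int_0^\infty|\Pi(T_r)|\,dr\le A\int_0^{nA/M}\Big(1-\frac{rM}{nA}\Big)^ndr=\frac{n}{n+1}\,\frac{A^2}{M},
\]
and Proposition \ref{pyr} yields \eqref{JXZ}.

If equality holds, then equality holds in \eqref{m} almost everywhere on $\S\cap\{V>0\}$. This set is dense because $H>0$, so $\S$ is umbilical and hence a cap. The converse is \eqref{cap}.
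\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4} (ii)]
We join two caps of different radii by a small mean convex neck. Fix small $R_1\ne R_2$.

\emph{Step 1. The two caps.} For every $l$ near $R_1+R_2$ there are points $y_1,y_2$, depending continuously on $l$, with $q(y_i,R_i)=0$ and $|y_1-y_2|=l$. For $k=0$, their heights are $R_i|\cos\theta|$, which differ by less than $l$. For $k=1$, their norms are $\rho(R_i)<1$, which differ by less than $l$ because $|\rho'|<1$; we place them near the north pole. In both cases $y_i\in B$. So for $l=R_1+R_2$ the two spheres are tangent at a point of the open convex set $B$.

By \eqref{cap}, the quantities of these two caps satisfy $\mathcal D_i=\cos\theta\,A_i^2/M_i$ and $A_i/M_i=R_i/n$. Since $R_1\neq R_2$ and $\cos\theta<0$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{CS}
\mathcal D_1+\mathcal D_2<\cos\theta\,\frac{(A_1+A_2)^2}{M_1+M_2}.
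\end{equation}

\emph{Step 2. The neck.} Let $s$ be the distance to an axis and $z$ the coordinate along it. A rotational graph $z=z(s)$ with $z'/\sqrt{1+z'^2}=s^{1-n}P(s)$ has mean curvature $s^{1-n}P'(s)$ with respect to the downward normal.

Fix $0<\kappa<\min_i1/R_i$, and a smooth nondecreasing $\chi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For small $\delta>0$ put $\varepsilon=\delta^3$ and
\[
P_0=\varepsilon^{n-1}+\kappa(s^n-\varepsilon^n),\qquad
P_i=\big(1-\chi(s/\delta)\big)P_0+\chi(s/\delta)\frac{s^n}{R_i}\quad(i=1,2).
\]
Since $3n-3>n$, we have $P_0\le s^n/R_i$ on $[\delta,2\delta]$. Hence $s^{1-n}P_i'\ge n\kappa$.

On $[\varepsilon,\delta]$ the function $s^{1-n}P_0$ is positive and convex, equals $1$ at $\varepsilon$, and is $O(\delta)$ at $\delta$. It is thus at most $1-(s-\varepsilon)/(2\delta)$. On $[\delta,2\delta]$ we have $0<s^{1-n}P_i=O(\delta)$. So $P_i$ defines a graph $z_i\ge0$ with $z_i(\varepsilon)=0$, whose part over $[\varepsilon,2\delta]$ has height $O(\delta)$ and area $O(\delta^n)$. For $s\ge2\delta$ the graph lies on a sphere of radius $R_i$ centered at height $R_i+O(\delta)$, and we complete it by the rest of that sphere.

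Reflect the second piece in $\{z=0\}$ and join it to the first along $\{s=\varepsilon,\ z=0\}$. Near this waist the pieces are the two halves of the Delaunay hypersurface with $H=n\kappa$ and waist radius $\varepsilon$, so the union is smooth. It is embedded and satisfies $H\ge n\kappa$. Outside an $O(\delta)$-neighborhood of the waist it coincides with two spheres of radii $R_1,R_2$, whose centers are at distance $l=R_1+R_2+O(\delta)$.

\emph{Step 3. Conclusion.} Move these centers to $y_1,y_2$ by a rigid motion and intersect with $\bar B$. For small $\delta$ the neck lies in $B$, so we obtain a connected, mean convex, $\theta$-capillary hypersurface. As $\delta\to0$, its quantities $\mathcal D$, $A$, $M$ converge to $\mathcal D_1+\mathcal D_2$, $A_1+A_2$, $M_1+M_2$. By \eqref{CS}, it violates \eqref{JXZ} for small $\delta$.
\end{proof}

\appendix
\section{Regularity for the Dirichlet problem}

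The following estimate is of a standard type for domains with edges. We include a proof that covers variable angles.

\begin{lemma}\label{reg}
Let $\phi\in C^\infty(T)$ vanish on $\G$. Then \eqref{Dir} has a solution $f\in C^\infty(\bar\O\setminus\G)\cap C^1(\bar\O)$ with $|\bar\n^2f|\le Cd_\G^{\lambda-2}$ for some $\lambda\in(1,2)$.
\end{lemma}

\begin{proof}
Near $\G$, let $s_1$ and $s_2$ be the signed distances to $\p B$ and to a smooth extension of $\S$, so that $\O=\{s_1>0,\ s_2>0\}$ there. By transversality, $\phi/s_2$ is smooth on $T$ near $\G$. Extending it and using a partition of unity, we find $\Phi\in C^\infty(\bar\O)$ equal to $0$ on $\S$ and to $\phi$ on $T$. As $\O$ is a Lipschitz domain, there is $v\in C^0(\bar\O)\cap C^\infty(\bar\O\setminus\G)$ with $\bar\Delta v=n+1-\bar\Delta\Phi$ in $\O$ and $v=0$ on $\p\O$; see \cite[Chapters 2, 4 and 6]{GT}. Put $f=\Phi+v$.

Extend $\vartheta$ smoothly to a neighborhood of $\G$, and set
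\[
\xi_1=\frac{s_2+s_1\cos\vartheta}{\sin\vartheta},\qquad \xi_2=s_1,\qquad (\xi_1,\xi_2)=\varrho\,(\cos\eta,\sin\eta).
\]
On $\G$ we have $\bar\n\xi_1=-\bar\nu$ and $\bar\n\xi_2=-\bar N$. Hence $\varrho$ is comparable to $d_\G$, and $\<\bar\n\xi_i,\bar\n\xi_j\>=\delta_{ij}+O(\varrho)$. Since $s_2=\varrho\sin(\vartheta-\eta)$, there is $\theta^*<\pi$ such that $0<\eta<\theta^*$ in $\O$ near $\G$.

Choose $1<\lambda<\lambda'<\min\{2,\pi/\theta^*\}$ and let $b=\varrho^\lambda\cos\big(\lambda'(\eta-\theta^*/2)\big)$. Then $b$ is comparable to $\varrho^\lambda$, and for small $\varrho_0$,
\[
\bar\Delta b=(\lambda^2-\lambda'^2)\varrho^{-2}b+O(\varrho^{\lambda-1})\le-1\qquad\text{in }\O\cap\{\varrho<\varrho_0\}.
\]
The maximum principle on this set gives $|v|\le Cb$, so $|v|\le Cd_\G^\lambda$.

For a small fixed $c>0$ and $x\in\O$ near $\G$, the ball of radius $c\,d_\G(x)$ about $x$ meets at most one of $\S$ and $T$. Rescaled interior and boundary Schauder estimates on these balls give $|\bar\n v|\le Cd_\G^{\lambda-1}$ and $|\bar\n^2v|\le Cd_\G^{\lambda-2}$. In particular $v\in C^1(\bar\O)$, which completes the proof.
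\end{proof}

\end{document}
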